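# Exact Universal Scaling in the Aging of a Defect Model for Strong Glass Formers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of aging SiO₂ indicate that one clock controls the global incoherent intermediate scattering function $C$, the dynamic susceptibility $\chi_4$, and the distribution of local correlations. We prove these scaling laws, and calculate the scaling functions, for the diffusion–coagulation model of a strong glass former in three and more dimensions. The results hold for every local observable whose motion is facilitated by the defects. The susceptibility obeys a law stronger than the observed data collapse: at large waiting time $t_{\rm w}$,
$\chi_4=(\partial C/\partial\ln t)^2/[3\rho(t_{\rm w}+t)]$, where $\rho$ is the defect density. This law has no adjustable parameter. We also obtain the four-point structure factor and a correction to scaling, and show that the leading fluctuations are those of one local time variable. For small samples we prove that fixing the sample's own correlation collapses the local distributions run by run.

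## I. Introduction

After a quench into the glassy regime, a liquid relaxes ever more slowly as the waiting time $t_{\rm w}$ grows. The relaxation is also spatially heterogeneous. Two standard measures of this heterogeneity are the dynamic susceptibility $\chi_4$ and the distribution $P(f_{{\rm s},\mathbf r})$ of the local incoherent intermediate scattering function.

Castillo, Chamon, Cugliandolo and coworkers [1] proposed that the heterogeneity consists of local reparametrizations of time,

$$f_{{\rm s},\mathbf r}(t_{\rm w},t_{\rm w}+t)\approx C\big(\phi_{\mathbf r}(t_{\rm w}),\phi_{\mathbf r}(t_{\rm w}+t)\big).\tag{1}$$

Simulations of fragile glass formers support this picture [2]. Vollmayr-Lee, Gorman and Castillo [3] extended the evidence to the strong glass former SiO₂. They found a clock common to all wave vectors $q$ and particle types $\alpha$, a collapse of $P(f_{{\rm s},\mathbf r})$ at fixed $C$, and the factorization

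$$\chi_4(t_{\rm w},t_{\rm w}+t)=\chi_4^0(t_{\rm w})\,\hat\chi(C).\tag{2}$$

They also saw two deviations. The curve $\hat\chi$ drifts slightly with $t_{\rm w}$. The collapse of $P$ fails for large boxes unless each run is read at a fixed value of its own correlation. The functions $\chi_4^0$ and $\hat\chi$ were left undetermined.

A global "material time" has since been measured in experiments [4], while the role of local clocks remains an open question [5]. Exact aging susceptibilities are known for coarsening magnets [6]. For glasses, the closest analytic results are an equilibrium lower bound on $\chi_4$ by a squared response [7], the equilibrium $\chi_4$ of independent diffusing defects [8], and field-theoretic density correlations of aging, coagulating defects [9]. To our knowledge, the laws of Ref. [3] have not been derived for any interacting three-dimensional glass model.

Here we derive them for diffusing, coagulating defects. This is the standard description [9] of low-temperature aging in the one-spin facilitated Fredrickson–Andersen model [10], a minimal strong glass former. Our main result sharpens Eq. (2) to

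$$\chi_4(t_{\rm w},t_{\rm w}+t)\simeq\frac{1}{3\rho(t_{\rm w}+t)}\left(\frac{\partial C}{\partial\ln t}\right)^2,\tag{3}$$

with $\chi_4$ and $\rho$ counted per lattice site. It fixes both factors in Eq. (2), for every $q$ and $\alpha$. We also prove the linearized form of Eq. (1), and we obtain counterparts of both deviations. All results are analytic statements about this model. We report no simulations.

## II. Model and Basic Estimates

**Defects.** Let $\eta_v(y)\in\{0,1\}$ indicate a defect at site $y\in\mathbb Z^d$ at time $v$, with $d\ge3$. Each defect jumps at rate one to a random neighbor, so its diffusion constant is $D=1/(2d)$. Defects that meet merge. Initially, sites are occupied independently with probability $1-e^{-\rho_0}$.

Let $\gamma$ be the probability that a random walk never returns to its starting point ($\gamma\approx0.659$ for $d=3$). We write $s=t_{\rm w}$ and $u=t_{\rm w}+t$, and define

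$$\rho(v)=\frac{\rho_0}{1+\gamma\rho_0v},\qquad z=\gamma\int_s^u\rho(v)\,dv=\ln\frac{\rho(s)}{\rho(u)}.\tag{4}$$

The *aging limit* is $s\to\infty$ at fixed $t/s$, with $\rho_0s$ tending to a limit in $(0,\infty]$. The main case is fixed $\rho_0$, where $z\to\ln(1+t/t_{\rm w})$. A finite limit of $\rho_0s$ describes the early aging of a dilute initial state.

**Observables.** Fix a finite set $B$, and call its translates $y+B$ boxes. The *record* $\mathcal R_y$ is the history of the defects in $y+B$ during $[s,u]$, with the intervals in which the box is empty cut out. A *local observable* is

$$f_y=\Phi(\mathcal R_y,\xi),$$

where $\Phi$ is any bounded measurable function, the same for all $y$, $s$ and $t$. Here $\xi$ denotes the values, within a fixed distance of $y$, of an i.i.d. field independent of the defects. It represents thermal noise or frozen disorder. This definition expresses the kinetic constraint: a region evolves only while a defect is near.

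The scattering function is obtained by regarding each site as a cell with a fixed set of Si and O atoms. Then $f_y$ is the mean of $\cos(\mathbf q\cdot\Delta\mathbf r_j)$ over the atoms of type $\alpha$ in cell $y$. The atoms may jump collectively, jump back, or have random couplings to the defects.

Below, $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$. The symbol $\lesssim$ hides constants that do not depend on $s$, $\rho_0$ or particle labels.

**Labels.** We use a priority construction in the spirit of Ref. [11]. Place a Poisson number of particles, of mean $\rho_0$, on each site. Give each an independent free trajectory and a uniform label in $(0,\rho_0)$. A particle is *alive* until it shares a site with a live particle of smaller label. The live particles form $\eta$. Those with labels below $b$ form, by themselves, the system with $\rho_0=b$.

We repeatedly use the Mecke formula [12]. It states that the mean of a sum over distinct points of a Poisson process equals the integral, against the intensity, of the mean with those points added.

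Let $J_Y$ be the number of jumps of a trajectory $Y$ up to time $u+1$. At most $1+J_X+J_Y$ translates of $Y$ meet $X$. Starting from one trajectory, scan the labels upward or downward, and collect every trajectory that meets one already collected. Give $Y$ the weight $\omega_Y=1+J_Y/s$. The total weight $W$ increases by $\omega_Y$ at a rate, per unit label, of at most $sW\omega_Y$ times the law of the increments of $Y$. Hence $d\langle W^p\rangle/da\lesssim s\langle W^p\rangle$. Over a label range $K/s$ this gives

$$\langle W^p\rangle\le e^{c_p(1+K)}.\tag{5}$$

In particular, the fate of each particle depends on finitely many others.

**Survival.** Let $\pi_a(v)$ be the probability that an added particle of label $a$ is alive at time $v$. The density of live particles with labels below $b$ is $\int_0^b\pi_a\,da$. We need the bound

$$\pi_a(v)\lesssim\min\{1,(av)^{-2}\}.\tag{6}$$

To prove it, use the equivalent *arrow construction*. Each directed bond carries Poisson arrows at rate $1/(2d)$, and all particles follow the arrows. Trace back from a given site the cluster of its possible ancestors a time $v$ earlier, and let $m_v$ be its size. Then

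$$\pi_a(v)=\langle m_ve^{-am_v}\rangle,$$

which decreases with $a$. Also, $\rho_*(v)=\Pr(m_v>0)$ is the density for a fully occupied start. Bramson and Griffeath [13] proved that $\rho_*(v)\sim1/(\gamma v)$.

The rate $-\rho_*'(v)$ is the probability that two given neighbors are both occupied. It decreases with $v$, because a later fully occupied start dominates an earlier one. Thus $-\rho_*'(v)\le2\rho_*(v/2)/v\lesssim v^{-2}$.

A cluster of at most $M$ sites survives a further time $v'$ with probability at most $M\rho_*(v')$. This is below $1/2$ for some $v'\lesssim M$, so

$$\Pr(0<m_v\le M)\le2[\rho_*(v)-\rho_*(v+v')]\lesssim M/v^2 .$$

Summing over the ranges $(l-1)/a<m_v\le l/a$ gives $\pi_a(v)\lesssim(av)^{-2}\sum_{l\ge1}l^2e^{-l}$. This proves Eq. (6).

## III. Global Incoherent Intermediate Scattering Function

The *trace* of a walk in $B$ is its path with the time outside $B$ cut out. Let $Q$ be the law of the trace of a walk arriving from infinity. Let $\kappa$ be the capacity of $B$, which is the long-time rate at which a walk enters new boxes. For a single site, $\kappa=\gamma$.

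Let $\Phi_n$ be the mean of $\Phi$ for a record made of $n$ independent traces, and put

$$\mathcal C(z)=\sum_{n\ge0}e^{-\kappa z/\gamma}\frac{(\kappa z/\gamma)^n}{n!}\,\Phi_n .\tag{7}$$

Such Poisson families of traces are known as random interlacements [14].

**Result 1.** *In the aging limit, the defect density during $[s,u]$ is $\rho(v)[1+o(1)]$, and every local observable satisfies*

$$C(t_{\rm w},t_{\rm w}+t)\equiv\langle f_y\rangle=\mathcal C(z)+o(1).\tag{8}$$

The function $\mathcal C$ depends on $q$ and $\alpha$, but the clock $z$ does not.

For example, let atoms jump independently at rate $\nu_\alpha$ while a defect is in their box. Let the jumps be symmetric, with characteristic function $\hat p_\alpha(\mathbf q)$, and let vibrations contribute a Debye–Waller factor $A$. With $\lambda=\nu_\alpha[1-\hat p_\alpha(\mathbf q)]$, and with $\tau_B$ the duration of a trace,

$$\mathcal C(z)=Ae^{-\theta z},\qquad\theta=\frac\kappa\gamma\big\langle1-e^{-\lambda\tau_B}\big\rangle_Q .\tag{9}$$

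For a single-site box, $\theta=\lambda/(\lambda+\gamma)$.

### The contact tree

We first keep only labels below $b=K/s$, with $K$ fixed or convergent. This is a dilute limit of the kind treated in Ref. [15]. Constants in this subsection may depend on $K$.

Select a Poisson family of boxes with density $1/s$, and call them *probes*. Form a graph on trajectories and probes. Join two trajectories if they meet during $[0,u]$, and join a trajectory to each probe it visits. Mark each edge with the time of first contact and, for a probe, with the trace.

We claim that, seen from an added trajectory or probe, the graph converges to the following random tree, up to any fixed depth. Times are measured on the scale $s$ and lengths on the scale $\sqrt s$.

- A trajectory has trajectory children at Poisson rate $2\gamma\,da\,dv$, and probe children at rate $\kappa\,dv/s$.
- A probe has trajectory children at rate $\kappa\,da\,dv$.
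- Traces are independent with law $Q$. Trajectories are independent Brownian paths, each translated to touch its parent at the marked time.

The proof has three parts.

*(a) Edges.* Take independent walks $X$ and $Y$. The translates of $Y$ that first meet $X$ during an interval $I$ correspond to the new sites visited by $X-Y$ during $I$. Their number is $2\gamma|I|+o(s)$. Likewise, $X$ enters $\kappa|I|Q(E)+o(s)$ new boxes with trace in a set $E$. The errors are $o(s)$ in every $L^p$.

These are the classical laws of large numbers for the range [16]. By transience, the increments within time $R$ of a jump decide whether it counts and which trace follows, up to a probability that vanishes as $R\to\infty$. Jumps more than $2R$ apart are then independent. For the same reason, finitely many randomly picked traces become independent samples of $Q$ in total variation. They also become independent of the rescaled paths.

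*(b) Loops.* Fix a tree with $n$ vertices besides the root. On average, $O(s^n)$ choices of translations realize its edges. We show that only $o(s^n)$ of them create an extra edge.

First discard choices in which some edge has total contact time below $\delta$. Count these along a spanning tree containing that edge. The factor for that edge is bounded by a constant times the number of holding intervals shorter than $\delta$. The discarded count is therefore $[O(\delta)+o(1)]s^n$.

For the remaining choices, bound the indicators of the $n$ tree edges and of one extra edge by their contact times divided by $\delta$. Summing over translations removes the tree constraints. What remains is an integral over $n+1$ times of the probability that the loop closes.

The loop has at least three edges and contains at least two trajectories. These contribute independent increments over the times $\ell$ and $\ell'$ between their respective loop edges. The closing probability is thus $\lesssim(1+\ell+\ell')^{-3/2}$, and the count is $\lesssim\delta^{-n-1}s^{n-1/2}$. Let $s\to\infty$ and then $\delta\to0$.

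*(c) Probabilities.* By the Mecke formula, the probability of a prescribed marked neighborhood is an integral over its vertices. The integrand requires exactly the prescribed edges, and includes the probability that no further vertex touches an inner one. That probability is at least $\exp(-\Sigma)$, where $\Sigma$ is the sum of the inner vertices' mean numbers of neighbors. By (a) and (b), the lower limit is at least the corresponding tree probability. The tree probabilities sum to one, so equality holds. This proves the claim.

### Proof of Result 1

On the tree, chains of monotone labels are finite, since the mean number of length $n$ is at most $({\rm const})^n/n!$. Whether a child is alive just before touching its parent depends only on its own descendants. Therefore, on the tree,

$$\pi_a(v)=\exp\Big[-2\gamma\int_0^v\rho_a(v')\,dv'\Big],\qquad\rho_a=\int_0^a\pi_c\,dc .\tag{10}$$

The solution is $\rho_a(v)=a/(1+\gamma av)$, and it is unique by Gronwall's inequality.

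A probe therefore receives a Poisson number of live visitors during $[s,u]$, with mean $\kappa\int_s^u\rho_b\,dv$. Each visit lasts a time $o(s)$, so in the limit visits neither overlap nor are interrupted. This proves Result 1 when $\rho_0s$ stays finite.

If $\rho_0s\to\infty$, Eq. (6) bounds the density of live particles with labels above $K/s$ by $O(1/(Ks))$ after time $s$. They visit a given box during $[s,u]$ with probability $\lesssim1/K$. Letting $K\to\infty$ completes the proof.

## IV. Dynamic Susceptibility

Define the four-point structure factor and the susceptibility per site by

$$S_4(\mathbf k)=\sum_ye^{i\mathbf k\cdot y}\,{\rm Cov}(f_0,f_y),\qquad\chi_4=S_4(0).\tag{11}$$

The susceptibility of Ref. [3] corresponds to $\chi_4$ times the number of atoms of type $\alpha$ per site. We also introduce a local clock and a weight function,

$$\phi_y(v)=\gamma\int_0^v\eta_{v'}(y)\,dv',\qquad\psi(v)=\int_{\max(v,s)}^u\frac{\rho(v')^2}{\rho(v)^2}\,e^{-Dk^2(v'-v)}\,dv'.\tag{12}$$

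**Result 2.** *Take the aging limit with $\mathbf k\sqrt{t_{\rm w}}$ fixed. For every local observable,*

$$f_y=\mathcal C(z)+\mathcal C'(z)\,[\phi_y(u)-\phi_y(s)-z]+e_y,\tag{13}$$

*where the structure factor of the remainder $e_y$ is $o(t_{\rm w})$. Moreover,*

$$S_4(\mathbf k)=\gamma^2\mathcal C'(z)^2\Big\{\rho_0\psi(0)^2+\int_0^u\psi^2\,(2Dk^2\rho+\gamma\rho^2)\,dv\Big\}+o(t_{\rm w}),\tag{14}$$

$$\chi_4=\frac1{3\rho(u)}\Big(\frac{\partial\mathcal C}{\partial\ln t}\Big)^2\Big[1+\frac{2\rho(s)^2\rho(u)}{\rho_0^3}\Big]+o(t_{\rm w}).\tag{15}$$

The leading terms are of order $t_{\rm w}$ whenever $\mathcal C'(z)\ne0$. For fixed $\rho_0$ the square bracket tends to one, which gives Eq. (3).

The factor $1/3$ is the known variance-to-mean ratio of the defect number [9]. The new statement is that one local clock accounts for the leading fluctuations of every local, nonlinear function of the history. This does not follow from Result 1, because Eq. (11) sums small covariances over a diverging volume. The proof takes four steps.

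### Step 1: An exact variance formula

Averaging $f_y$ over $\xi$ changes $S_4$ by $O(1)$, so we do this first.

Add a trajectory $X$ from the origin, with label $a$. For a function $f$ of the particles, let $\overline{\Delta f}$ be the resulting change, averaged over the particles with labels above $a$. The covariance identity of Last and Penrose [12, Theorem 1.5] states that, for square-integrable $f$ and $f'$, ${\rm Cov}(f,f')$ equals $\langle\overline{\Delta f}\;\overline{\Delta f'}\rangle$ integrated over $a$ and summed over the starting site of $X$. Translation invariance then gives

$$S_4(\mathbf k)=\int_0^{\rho_0}\langle|g_a|^2\rangle\,da,\qquad g_a=\sum_ye^{i\mathbf k\cdot y}\,\overline{\Delta f_y}.\tag{16}$$

The sums converge absolutely by Eq. (5).

Write $g_a^b$ for the same quantity in the system restricted to labels below $b$. Steps 2 and 3 prove the following bounds, for $K\ge1$:

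$$\|g_a^b\|_2\lesssim s\,\pi_a(s)^{1/3},\qquad\|g_a^b\|_4\lesssim s,\tag{17}$$

$$\|g_a^{\rho_0}-g_a^{K/s}\|_1\lesssim sK^{-1/8}\qquad(a<K/s<\rho_0).\tag{18}$$

### Step 2: Uniform bounds

Let $U$ be the history of the live particles with labels below $a$, and let $T$ be the time at which $X$ dies. Call the particles with labels in $(a,b)$ *later* particles. Since $g_a^b$ is a difference of two averages at fixed $(U,X)$, we may couple the later particles in any convenient way.

Let them follow one independent field of arrows. In the system without $X$, remove them when they meet $U$. In the system with $X$, remove them also when they meet $X$ before time $T$. A *hole* is a site holding later particles in the first system but none in the second. If $H^b(v)$ is the set of holes, then

$$\eta_v^{\rm with}-\eta_v^{\rm without}=\mathbf 1_{v<T}\,\delta_{X(v)}-\mathbf 1_{H^b(v)}.\tag{19}$$

The law of the occupied sites does not depend on the priority order. Adding one particle therefore raises the mean particle number by $\pi_b(v)$. Summing Eq. (19) over sites gives

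$$\langle|H^b(v)|\rangle=\pi_a(v)-\pi_b(v).\tag{20}$$

There is a second way to count holes. The particle of smallest label at a hole is alive in the system without $X$, and its own path has met $X$. That system is independent of $X$.

Consider its particles that are alive at time $s$, have labels above $b'$, and meet $X$ before a time $w\in[1,u+1]$. Apply the Mecke formula and sum over translations. The number of translations that produce a meeting has $L^4$ norm $\lesssim w$. By Hölder's inequality and Eq. (6), the mean number of these particles is

$$\lesssim w\int_{b'}^\infty\pi_c(s)^{3/4}\,dc\lesssim\frac ws\min\{1,(b's)^{-1/2}\}.\tag{21}$$

Divide $[0,s]$ into intervals $I_j=(2^{-j-1}s,2^{-j}s]$, ending with an interval that starts at zero and has length between one and two. Classify each hole at time $s$ by the last time at which $X$ removed one of its particles. Let $h_j$ be the mean number, given $(U,X)$, for which this time lies in $I_j$. Equations (20) and (21) give

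$$\langle h_j\rangle\lesssim\min\{\pi_a(s),2^{-j}\}.$$

Each removal event accounts for at most one hole. The later particles lie within the arrow system started from a full lattice, which has density $\rho_*$ and is independent of $(U,X)$. Hence

$$h_j\lesssim1+\frac{\text{number of jumps of }X\text{ in }I_j}{|I_j|}.$$

All moments of $h_j$ are therefore bounded. Hölder's inequality gives $\|h_j\|_2\lesssim\langle h_j\rangle^{3/8}$ and $\|h_j\|_4\lesssim\langle h_j\rangle^{1/8}$. Summing over $j$,

$$\Big\|\sum_jh_j\Big\|_2\lesssim\pi_a(s)^{1/3},\qquad\Big\|\sum_jh_j\Big\|_4\lesssim1 .$$

Only boxes visited during $[s,u]$ by the live $X$ or by a hole contribute to $g_a^b$. Each such hole lies on the arrow path from a hole at time $s$, or from a subsequent removal. Subsequent removals require $T>s$, and their conditional mean number is $\lesssim1+J_X/s$. Each arrow path visits $\lesssim s$ boxes on average. Thus

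$$|g_a^b|\lesssim s\sum_jh_j+(s+J_X)\mathbf 1_{T>s}.$$

Since $\Pr(T>s)=\pi_a(s)$, one more use of Hölder's inequality proves Eq. (17).

### Step 3: Removing large labels

Put $b=K/s$, and use the same arrows for the cutoffs $b$ and $\rho_0$. Call a live particle of the system without $X$ *high* if its label exceeds $b$.

Let $v\in[s,u+1]$. A site in $H^{\rho_0}(v)\setminus H^b(v)$ holds a high particle that has met $X$. By Eq. (21), there are $\lesssim K^{-1/2}$ such sites on average. Equation (20) gives $\langle|H^b|\rangle\le\langle|H^{\rho_0}|\rangle$, so the same bound holds for $H^b\setminus H^{\rho_0}$.

The state of a site changes only through an incoming or outgoing arrow, or through the arrival of $U$ or $X$. These events have total rate at most four. A site in the symmetric difference of the two hole sets thus stays there for unit time with probability at least $e^{-4}$. It follows that the symmetric difference visits $\lesssim sK^{-1/2}$ boxes on average.

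By Eq. (19), any other box contributes to Eq. (18) only if it is visited both by a high particle and by $X$ or $H^b$. A given box receives a high particle with probability $\lesssim1/K$. Since $X$ is independent of the high particles, its boxes contribute $\lesssim s/K$.

A box visited by $H^b$ is visited by a particle $Y$ that is alive at time $s$ in the system without $X$, and whose trajectory meets $X$. Translate the box to the origin and sum over the starting site of $X$. The mean number of relevant boxes is at most

$$\Big\langle\mathbf 1_{\text{a high particle visits }B}\sum_Y(1+J_X+J_Y)\Big\rangle,$$

where $Y$ runs over particles that are alive at $s$ and visit $B$. We split the sum at the label $K^{1/4}/s$.

- The lower part is bounded by a Poisson sum with $L^2$ norm $\lesssim sK^{1/4}$. By the Cauchy–Schwarz inequality it contributes $\lesssim sK^{-1/4}$.
- In the upper part, drop the indicator and argue as for Eq. (21). This gives $\lesssim s^2\int_{K^{1/4}/s}^\infty\pi_c(s)^{3/4}dc\lesssim sK^{-1/8}$.

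This proves Eq. (18). Equations (17) and (18) also hold for the observable $\phi_y(u)-\phi_y(s)$. Its change is $\gamma$ times the time integral of Eq. (19), so the hole counts above apply directly.

Interpolating between $L^1$ and $L^4$ gives $\|g_a^{\rho_0}-g_a^{K/s}\|_2\lesssim sK^{-1/24}$. By Eqs. (6), (16) and (17), the cutoff changes $S_4/s$ by at most a constant times

$$\int_0^\infty\min\{K^{-1/24},x^{-4/3}\}\,dx .$$

This vanishes as $K\to\infty$, uniformly in $s$ and $\rho_0$. It therefore suffices to treat $\rho_0=K/s$.

### Step 4: Evaluation on the tree

Replace the sum over boxes in $g_a$ by $s$ times the sum over probes, averaged over the probes. To compute $\langle|g_a|^2\rangle$, take two copies that share $(U,X)$ but have independent later particles and probes.

In each copy, the change divided by $s$ has bounded moments by Eq. (5). On the limiting tree it depends on finitely many vertices. We may therefore evaluate the limit of $\langle|g_a|^2\rangle/s^2$ on the tree. There the two copies are independent given the path $X$ and its death time $T$, because they involve disjoint branches. Equation (17) justifies integrating the limit over $a$.

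Call a particle a positive *discrepancy* while it is alive only in the system with $X$, and a negative one while it is alive only in the system without $X$. On the tree, discrepancies form a branching process. One with label $c$ dies at rate $2\gamma\rho_c$. At rate $2\gamma\pi_{c'}dc'$ it meets a live particle of label $c'>c$, which becomes a discrepancy of the opposite sign.

Start a positive discrepancy of label $c$ at the origin at time $v$. Let $\psi_c(v)$ be the mean of the signed sum of $e^{i\mathbf k\cdot(\text{position})}$ over it and its descendants, integrated over $[\max(v,s),u]$. The backward equation is

$$-\partial_v\psi_c=\mathbf 1_{[s,u]}-(Dk^2+2\gamma\rho_c)\psi_c-2\gamma\int_c^{\rho_0}\pi_{c'}\psi_{c'}\,dc',\qquad\psi_c(u)=0.\tag{22}$$

Since $\int_c^{\rho_0}\pi_{c'}dc'=\rho-\rho_c$, the unique solution is $\psi_c=\psi$ of Eq. (12), for every $c$. Given $X$ and $T$, the corresponding mean for the whole family of $X$ is $G(u)$, where

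$$G(v)=\int_0^{\min(v,T)}e^{i\mathbf k\cdot X(v')}\big[\mathbf 1_{[s,u]}-2\gamma(\rho-\rho_a)\psi\big]\,dv'.\tag{23}$$

For the observable $\phi_y(u)-\phi_y(s)$ we thus have $g_a=\gamma G(u)$.

Now consider $f_y$. A discrepancy meets probes at rate $\kappa/s$, and it adds or removes one trace at each. On the tree, the other visitors of that probe are unaffected. They form an independent Poisson family of mean $\kappa z/\gamma$. Including the factor $s$, the mean effect per unit time is

$$\kappa\sum_ne^{-\kappa z/\gamma}\frac{(\kappa z/\gamma)^n}{n!}(\Phi_{n+1}-\Phi_n)=\gamma\,\mathcal C'(z).$$

Hence $g_a=\gamma\mathcal C'(z)G(u)$ for $f_y$. For $e_y$ the two contributions cancel, and Eq. (16) proves Eq. (13).

To find $\langle|G(u)|^2\rangle$, consider the process

$$G(v)+\psi(v)\,e^{i\mathbf k\cdot X(v)}\mathbf 1_{v<T}.$$

Its drift is proportional to $\psi'+\mathbf 1_{[s,u]}-(Dk^2+2\gamma\rho)\psi$, which is zero. It is therefore a martingale, running from $\psi(0)$ to $G(u)$. Its quadratic variation comes from the diffusion and the death of $X$, so

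$$\langle|G(u)|^2\rangle=\psi(0)^2+\int_0^u\pi_a\,\psi^2\,(2Dk^2+2\gamma\rho_a)\,dv .$$

Integrating over $a$, with $\pi_a=\partial_a\rho_a$, gives Eq. (14).

Finally, put $t_0=1/(\gamma\rho_0)$ and $\tilde v=v+t_0$. Since $\psi(v)\lesssim\tilde v^2/s$, the expression in Eq. (14), divided by $s$, converges as $K\to\infty$. Step 3 then extends it to $\rho_0s\to\infty$.

At $k=0$ we have $\psi=\tilde v^2(1/\tilde s-1/\tilde u)$ for $v<s$, and $\psi=\tilde v(1-\tilde v/\tilde u)$ for $v>s$. The braces in Eq. (14) equal

$$\frac{t^2}{3\gamma\tilde u}\Big(1+\frac{2t_0^3}{\tilde s^2\tilde u}\Big).$$

With $\partial z/\partial\ln t=t/\tilde u$, this gives Eq. (15) and completes the proof.

### Scaling function and corrections

With $r=\rho(t_{\rm w})/\rho_0$, Eq. (15) becomes

$$\chi_4\simeq\frac4{3\rho(t_{\rm w})}\big[\mathcal C'(z)\sinh(z/2)\big]^2\,(1+2r^3e^{-z}).\tag{24}$$

For $r\to0$ and monotone $\mathcal C$, this is Eq. (2) with $\chi_4^0\propto t_{\rm w}$ and an explicit $\hat\chi$. Equation (13) says more. The fluctuations of the global averages for different $q$ and $\alpha$ become perfectly correlated, because all are proportional to the fluctuation of one clock.

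For the example of Eq. (9), with $x=C/A$,

$$\chi_4\simeq\frac{\gamma\theta^2A^2}{3}\,t_{\rm w}\;x^{2-1/\theta}\big(1-x^{1/\theta}\big)^2.\tag{25}$$

This function has a peak exactly when $\theta>1/2$, at $x=[(2\theta-1)/(2\theta+1)]^\theta$. Since $\theta\to0$ as $q\to0$, the aging scaling function loses its peak at small $q$.

The last factor in Eq. (24) produces a drift of definite sign. Suppose that $\mathcal C$ is strictly decreasing and that the curves have a peak. An older system has smaller $r$, so the ratio of its curve to a younger one increases with $z$. After each curve is divided by its maximum, the older curve lies lower everywhere to the left of the younger curve's peak. The first crossing of any level therefore moves to larger $1-C$ as $t_{\rm w}$ grows. This is the direction reported for $(1-C)_{\rm cross}$ in Ref. [3].

## V. Distribution of Local Incoherent Intermediate Scattering Function

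Let $f_{{\rm s},\mathbf r}$ be the average of $f_y$ over a fixed cube. It is itself a local observable, with a larger set $B$. So is the indicator that it falls in any given bin. Result 1 therefore gives

$$P(f_{{\rm s},\mathbf r})\to\mathcal P(f_{{\rm s},\mathbf r}\,|\,z),$$

where $\mathcal P$ is the Poisson mixture of Eq. (7). For strictly decreasing $\mathcal C$, which we assume from now on, this proves the collapse at fixed $C$ in the infinite system. It holds for every $q$, particle type and fixed cube size.

This collapse is compatible with the growth of $\chi_4$. For $Dk^2t\gg1$, the leading term of Eq. (14) becomes $2\gamma z\,\mathcal C'(z)^2/(Dk^2)$, which depends on the times only through $z$. The growth occurs at wavelengths of order $\sqrt{Dt}$ and above.

We now turn to small samples. Take a periodic lattice of $V=L^d$ sites with any nonempty initial state. Let $t_{\rm w}=\tau V$ with $\tau>0$ fixed, so that only a few defects remain. If $N(v)$ is their number, define the clock of the individual run,

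$$Z(t)=\frac\gamma V\int_{t_{\rm w}}^{t_{\rm w}+t}N(v)\,dv.\tag{26}$$

**Result 3.** *For every local observable and every fixed $\tau'$, as $L\to\infty$,*

$$\sup_{t\le\tau'V}\Big|\frac1V\sum_yf_y-\mathcal C\big(Z(t)\big)\Big|\to0\quad\text{in probability}.\tag{27}$$

*Proof.* Cox [17] showed that $\langle N(v)\rangle\lesssim\max(1,V/v)$. We may therefore condition on a bounded number of defects at time $t_{\rm w}$, and on their positions. Give them independent free trajectories. The true history is obtained by stopping trajectory $i$ after some duration $t_i\le t$, and then $Z=\gamma\sum_it_i/V$.

First let the $t_i$ be deterministic. We use the standard local Poisson picture of a walk on a torus [14]. Divide time into blocks of length $L^{5/2}$, each preceded by a gap of length $L^{9/4}$. The relaxation time of the walk is of order $L^2$. Up to a vanishing total error, the blocks are thus independent walks with uniform starting points.

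A return after time $R$ within a block has probability $\lesssim R^{-1/2}+L^{5/2}/V$, so count (a) of Sec. III applies. Each block visits a given box with probability $[\kappa+o(1)]L^{5/2}/V$, and its trace has limiting law $Q$.

Choose two boxes independently and uniformly. The gaps visit them with probability $O(L^{-1/4})$. The probability that some block visits both, or that two simultaneous blocks visit the same one, is $O(L^{5/2}/V)$. By the law of rare events, the two records become independent Poisson families of traces, each of mean $\kappa Z/\gamma$. The spatial average thus has limiting mean $\mathcal C(Z)$ and vanishing variance.

With probability tending to one, changing the $t_i$ by at most $\varepsilon V$ affects only $O(\varepsilon V)$ boxes, uniformly in the $t_i$. A finite grid therefore makes the convergence uniform over all $t_i\le\tau'V$. It then holds for the actual, random durations, which proves Eq. (27).

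Applying Result 3 to $f_y$ and to the bin indicators gives, for a single run,

$$C_{\rm run}\simeq\mathcal C(Z),\qquad P_{\rm run}(f_{{\rm s},\mathbf r})\simeq\mathcal P(f_{{\rm s},\mathbf r}\,|\,Z).\tag{28}$$

This settles both ways of analyzing the data used in Ref. [3].

*Fixed time interval.* For a fully occupied start, $N(\tau V)$ converges as a process in $\tau$ to Kingman's death process, in which $n\to n-1$ at rate $\gamma n(n-1)$ [17,18]. The clock $Z$ therefore remains random. Equation (28) gives the "distribution of distributions" explicitly, as a one-parameter family.

The variance of the run-averaged distribution is ${\rm Var}\,\mathcal C(Z)$ plus the mean variance of $\mathcal P(\cdot|Z)$. The second term vanishes for large cubes, because the rate of traces that visit two distant boxes tends to zero. The first term does not depend on the cube. At fixed $C$ it is positive for finite $\tau$, and it vanishes as $\tau\to\infty$, when one defect remains. The collapse at fixed $C$ must therefore fail for sufficiently large cubes.

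*Fixed mesoscopic correlation.* Read each run when $C_{\rm run}$ reaches a prescribed value $C_{\rm meso}=\mathcal C(z)$. This happens within a time of order $V$, since $Z(t)\ge\gamma t/V$. The uniformity in Eq. (27) allows this run-dependent choice of time. It forces $Z\to z$, so that

$$P_{\rm run}(f_{{\rm s},\mathbf r})\to\mathcal P(f_{{\rm s},\mathbf r}\,|\,z).$$

The collapse thus holds before any average over runs. The limit is independent of the waiting time and equals the distribution in the infinite system.

## VI. Conclusions

For diffusing, coagulating defects in $d\ge3$, we have proved the common aging clock, the factorization of $\chi_4$, and the collapse of the local distributions observed in SiO₂ [3]. We have also determined the scaling functions. Equation (3) fixes the amplitude and shape of $\chi_4$ from the mean relaxation and the defect density. Equation (13) identifies the local time variable of Ref. [1] as the accumulated defect occupation time. In small samples, the same variable explains why fixing the mesoscopic correlation restores the collapse.

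The proofs do not cover molecular silica. The model has no defect creation, so it describes aging before the crossover to equilibrium. It gives relaxation times proportional to $t_{\rm w}$, and its atoms remain assigned to their cells. The reduction of Fredrickson–Andersen dynamics to diffusion–coagulation is motivation taken from Ref. [9] and is not proved here.

Whether silica follows the same mechanism can be tested without identifying its defects. By Eq. (3), at large waiting times the ratio $\chi_4^\alpha/[N_\alpha(\partial C^\alpha/\partial\ln t)^2]$, in the notation of Ref. [3], should be independent of $q$ and $\alpha$ and should depend only on $t_{\rm w}+t$. The test requires samples containing many defects, but it uses only quantities already measured there.
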